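\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\setlist{nosep}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\G}{\mathscr{G}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\M}{\mathfrak{M}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\cv}{\circledast}
\DeclareMathOperator{\supp}{supp}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\renewcommand*{\preceq}{\preccurlyeq}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Total preorders and an axiomatic characterisation of modes and maximum a posteriori estimators}
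\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
\noindent\textbf{Abstract.}
Lambley and Sullivan asked whether every sufficiently well-behaved probability measure can be given a total preorder whose greatest elements are useful modes.
We determine all such assignments that respect stochastic dominance, Bayes' rule, mixtures, and independent products.
Each of them compares two points through the limit of a ratio of kernel masses along an ultrafilter of vanishing radii.
The kernel is dictated by the metric used on products:
the maximum metric forces balls, whereas the Euclidean metric forces the Gaussian kernel.
A parallel classification holds for definitions of a mode that make no reference to an order.
The resulting modes extend weak modes and exist for all finite mixtures of non-degenerate Gaussian measures, but every definition that satisfies the axioms produces a non-measurable set.
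The obstruction is already present in standard Bayesian inverse problems.
Under any posterior with an infinite-dimensional Gaussian, Besov, or Cauchy prior and a continuous potential, almost every pair of points is incomparable, and remains so in every measurable preorder that respects small-ball ratios.

\smallskip\noindent\textbf{Keywords.}
Bayesian inverse problems $\bullet$ maximum a posteriori estimation $\bullet$ modes of probability measures $\bullet$ total preorders $\bullet$ ultrafilters

\smallskip\noindent\textbf{2020 MSC.}
06F99 $\bullet$ 28C15 $\bullet$ 28C20 $\bullet$ 60B05 $\bullet$ 60E15 $\bullet$ 62F10 $\bullet$ 62R20
\end{abstract}

\section{Introduction}

A Bayesian posterior, or the law of a diffusion process, is often reported through its most probable point:
its \emph{mode}, or \emph{maximum a posteriori} (MAP) \emph{estimator}.
On a function space there is no Lebesgue density to maximise, and since the work of \citet{DLSV} the usual substitute has been to compare the masses of small balls.
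\citet{LS} showed that this comparison is a preorder $\preceq_0$ whose greatest elements are the weak modes.

However, $\preceq_0$ is not total.
As a result, two measures with separated supports can each have a mode while their average has none.
\citet[Section~6]{LS} therefore ask whether some rule can give every sufficiently well-behaved measure a \emph{total} preorder whose greatest elements are useful modes, and they describe this as a major open question.
Behind it lies the question of what the correct definition of a mode is.
\citet{KLS} classify the definitions within one system of small-ball formulae, and remark that a complete axiomatic characterisation appears to be difficult.

This article answers the first question, and gives an axiomatic characterisation for the second, once ``useful'' is taken to mean compatible with the basic operations of Bayesian inference.
We ask that a ranking of points respect dominance in expected loss, reweighting by a likelihood, mixing, and adjoining an independent parameter.
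None of these axioms mentions a limit of small radii.
If products carry the $\ell^p$ metric, then the total rankings that satisfy them are exactly those of the form
\begin{equation}\label{eq:intro}
x \preceq^{\mu} x' \iff
\lim_{r \to \U} \frac{\int \exp(-(d(x,y)/r)^p)\,\mu(\rd y)}{\int \exp(-(d(x',y)/r)^p)\,\mu(\rd y)} \leq 1 ,
\end{equation}
where $\U$ is an ultrafilter of radii converging to zero, the same for all $\mu$.
For $p = \infty$ the integrals are the masses of balls.
Thus the small-ball theory can be derived instead of postulated, and $\preceq_0$ is the part on which all admissible rankings agree.
In Euclidean and Hilbert geometry, on the other hand, the axioms exclude balls and select the Gaussian kernel.

The ultrafilter in \eqref{eq:intro} cannot be replaced by anything explicit.
We show that every admissible ranking yields a non-measurable set, so the answer to the question of Lambley and Sullivan is yes with the axiom of choice and no in Solovay's model.
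We also show that incomparability, so far exhibited by specially built measures, is the typical situation in infinite dimensions.

\paragraph{Outline of the paper.}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:related} discusses earlier work.

Section~\ref{sec:rankings} states the axioms, proves the classification (Theorem~\ref{thm:rankings}), and shows that the resulting modes have the expected properties (Proposition~\ref{prop:useful}).

Section~\ref{sec:modes} places axioms on the set of modes alone and arrives at the same formula (Theorem~\ref{thm:modes}).

Section~\ref{sec:nonmeasurable} proves that almost all pairs of points are incomparable under standard posteriors (Theorem~\ref{thm:posterior}), exhibits mixtures of two Gaussian measures without a weak mode, and proves non-measurability (Theorem~\ref{thm:nogo}).

Section~\ref{sec:closing} contains closing remarks.
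Appendix~\ref{sec:technical} contains three supporting results, including the Tauberian lemma on which the case $p<\infty$ rests.

\section{Problem setting and notation}\label{sec:notation}

\subsection{Spaces of interest}

All metric spaces $(X,d)$ are complete and separable, all measures on them are Borel, and $B_r(x)$ is the closed ball.
We fix $p \in [1,\infty]$ and give every product $X \times Y$ the metric $\lVert (d_X,d_Y) \rVert_p$.
The Euclidean case is $p=2$.

\subsection{Measure-theoretic concepts}

A \emph{likelihood} for a probability measure $\mu$ on $X$ is a bounded continuous $L \colon X \to [0,\infty)$ with $\int L\,\rd\mu>0$.
The corresponding posterior is $\mu^L \coloneqq L\mu/\int L \,\rd\mu$.

The \emph{radial law} $\mu_x$ is the image of $\mu$ under $d(x,\cdot)$.
For a finite measure $f$ on $[0,\infty)$ we write $f[r] \coloneqq f([0,r])$, so that $\mu_x[r]=\mu(B_r(x))$.
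Let $\G$ be the set of finite measures on $[0,\infty)$ whose support contains $0$, and let $\G_{\mathrm{ac}}$ consist of the absolutely continuous ones.
Thus $\mu_x\in\G$ exactly when $x\in\supp(\mu)$.

Let $f \cv g$ be the image of $f \otimes g$ under $(s,t)\mapsto\lVert(s,t)\rVert_p$, so that $(\mu\otimes\nu)_{(x,y)}=\mu_x\cv\nu_y$.
Both $\G$ and $\G_{\mathrm{ac}}$ are closed under sums, positive multiples, and $\cv$.
By Fubini's theorem,
\begin{equation}\label{eq:local}
f[r]\leq g[r] \text{ for all } r\leq\delta
\implies
(f\cv h)[r]\leq(g\cv h)[r] \text{ for all } r\leq\delta .
\end{equation}
For $r>0$ define
\begin{equation}\label{eq:transform}
\hat f(r) \coloneqq \int e^{-(t/r)^p} f(\rd t)=\int_0^\infty f[ru^{1/p}]\,e^{-u}\,\rd u \quad (p<\infty),
\qquad
\hat f(r)\coloneqq f[r] \quad (p=\infty).
\end{equation}
This transform is linear and turns $\cv$ into the pointwise product.
We call $K_r^\mu(x)\coloneqq\widehat{\mu_x}(r)$ the \emph{kernel mass} at $x$.

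\subsection{Order-theoretic concepts}

A \emph{preorder} $\preceq$ is a reflexive and transitive relation.
We write $\prec$ for its strict part and $\asymp$ for the induced equivalence.
Two points are \emph{incomparable} if neither precedes the other.
The preorder is \emph{total} if this never happens, and an \emph{antichain} is a set of pairwise incomparable points.
A \emph{greatest element} is one that is preceded by every point.
Preorders associated with $\mu$ are defined on $\supp(\mu)$;
all other points may be placed at the bottom.

An \emph{ultrafilter at zero} is an ultrafilter $\U$ on $(0,\infty)$ that contains every interval $(0,\varepsilon)$.
Every function $\varphi\colon(0,\infty)\to[0,\infty]$ has a limit $\lim_\U\varphi\in[0,\infty]$.
As $\U$ varies, these limits run through all cluster values of $\varphi(r)$ as $r\to0$.

\section{Overview of related work}\label{sec:related}

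A point $x^\star$ is a \emph{strong mode} of $\mu$ if $\mu(B_r(x^\star))/\sup_x\mu(B_r(x))\to1$ as $r\to0$ \citep{DLSV}.
The preorder of \citet{LS} is
\[
x\preceq_0x' \iff \limsup_{r\to0}\frac{\mu(B_r(x))}{\mu(B_r(x'))}\leq1 .
\]
Its greatest elements are the \emph{weak modes} \citep{HB,AKLS}, and every strong mode is a weak mode.
The generalised modes of \citet{CHKP} allow the centre of the ball to move with $r$.
\citet{KLS} propose three axioms for a definition of mode, and find that ten members of a large system of small-ball definitions satisfy them.

A function $I\colon X\to(-\infty,\infty]$, not identically $\infty$, is an \emph{exhaustive Onsager--Machlup (OM) functional} for $\mu$ if $\mu(B_r(x))/\mu(B_r(x'))\to e^{I(x')-I(x)}$ for all $x\in X$ and all $x'$ with $I(x')<\infty$.
A non-degenerate Gaussian measure on a Banach space, with mean $m$ and Cameron--Martin space $H$, has the exhaustive OM functional $\frac12\lVert x-m\rVert_H^2$, which is infinite off $m+H$ and has compact sublevel sets \citep{Bogachev,Lambley}.
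The literature on modes has said little about the points off $m+H$, although they carry all of the mass.
\citet{DH} explain why small balls do not in general define a density for a random function.
\citet{DL} study $\log\mu(B_r(x))$ at a random centre to leading order, using the Gaussian zero--one law.
Section~\ref{sec:nonmeasurable} concerns the finer question of ratios of ball masses.

Several ideas below come from other fields.
Our dominance axiom is the universal domination of \citet{Hwang}, and our mixture axiom is analogous to the consistency axiom of \citet{Young} for voting rules.
The appearance of an ultrafilter recalls the invisible dictators of \citet{KS}, and our non-measurability argument is in the spirit of \citet{Zame}.
That isotropy and independence single out the Gaussian kernel echoes Maxwell's characterisation of the normal law.
For other decision-theoretic accounts of MAP estimation see \citet{BD} and \citet{Brand}.

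Describing an ordered semiring by its monotone homomorphisms goes back to \citet{Strassen}.
For compactly supported laws, \citet{AN}, \citet{Fritz}, and \citet{MPST} relate inequalities between moment generating functions to stochastic dominance after adding an independent ``catalyst''.
Lemma~\ref{lem:catalyst} is a local counterpart of these results, with a separate proof:
its hypothesis and conclusion concern only the limit $r\to0$, and the measures may vanish arbitrarily fast and irregularly there.

\section{Coherent total preorders}\label{sec:rankings}

\subsection{Definition and basic properties}

The question allows a restriction to well-behaved measures, so we let the class of measures vary.

\begin{definition}[Domain]\label{def:domain}
A \emph{domain} is a class of metric probability spaces that is closed under forming posteriors, mixtures of two measures on the same space, and products, and which either
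\begin{enumerate}[label=(\roman*)]
\item contains all probability measures on $\R$; or
\item contains all absolutely continuous probability measures on $\R$, and has only absolutely continuous radial laws.
\end{enumerate}
\end{definition}

Examples are the class of all metric probability spaces and, for $p=2$, the class of all probability measures on Hilbert spaces and the class of absolutely continuous probability measures on Euclidean spaces.

\begin{definition}[Coherent ranking]
A \emph{ranking} assigns to each $\mu$ in a domain a total preorder $\preceq^\mu$ on $\supp(\mu)$.
It is \emph{coherent} if the following hold for all $\mu,\nu$ in the domain and all $x,x'\in\supp(\mu)$.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item \emph{Dominance.}
If $\mu(B_r(x))\leq\mu(B_r(x'))$ for every $r>0$, then $x\preceq^\mu x'$.
\item \emph{Bayes' rule.}
$x\preceq^\mu x'$ if and only if $x\prec^{\mu^L}x'$ for every likelihood with $0<L(x)<L(x')$.
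\item \emph{Mixtures.}
If $\mu$ and $\nu$ live on the same space, $x\preceq^\mu x'$, and $x\preceq^\nu x'$, then $x\preceq^{t\mu+(1-t)\nu}x'$ for all $t\in(0,1)$.
\item \emph{Independence.}
For every $y\in\supp(\nu)$, the statements $x\preceq^\mu x'$, $(x,y)\preceq^{\mu\otimes\nu}(x',y)$, and $(y,x)\preceq^{\nu\otimes\mu}(y,x')$ are equivalent.
\end{enumerate}
\end{definition}

The hypothesis of (R1) says that $x'$ has no larger expected loss than $x$ for \emph{every} bounded loss that is a non-decreasing function of distance.
Axiom (R2) says that $x'$ is at least as probable as $x$ exactly when any evidence in its favour makes it strictly more probable.
Axiom (R3) says that a comparison on which two models agree survives model averaging, and (R4) says that an independent nuisance parameter is irrelevant.

For an ultrafilter $\U$ at zero, define
\begin{equation}\label{eq:ultra}
x\preceq^\mu_\U x'\iff\lim_\U\frac{K_r^\mu(x)}{K_r^\mu(x')}\leq1 .
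\end{equation}
This is a total preorder on $\supp(\mu)$, and $x\prec^\mu_\U x'$ exactly when the limit is less than $1$.
We write $\M_\U(\mu)$ for its set of greatest elements.

\begin{theorem}[Classification of coherent rankings]\label{thm:rankings}
Let $p\in[1,\infty]$.
A ranking on any domain is coherent if and only if it is given by \eqref{eq:ultra} for some ultrafilter $\U$ at zero, independent of $\mu$.
\end{theorem}

Before proving this, we check that the greatest elements deserve to be called modes.
By Lemma~\ref{lem:abel}, asymptotic bounds on ratios of ball masses pass to ratios of kernel masses.
In particular, for $x\in\supp(\mu)$,
\begin{equation}\label{eq:reweight}
\frac{K_r^{\mu^L}(x)}{K_r^\mu(x)}\to\frac{L(x)}{\int L\,\rd\mu},
\qquad\text{and}\qquad
\frac{K_r^\nu(y)}{K_r^\mu(x)}\to0 \quad\text{if } y\notin\supp(\nu).
\end{equation}

\begin{proposition}[Properties of the modes]\label{prop:useful}
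Let $\U$ be any ultrafilter at zero.
\begin{enumerate}[label=(\alph*)]
\item If $x\preceq_0x'$, then $x\preceq_\U^\mu x'$, so every weak mode lies in $\M_\U(\mu)$.
If $\mu$ has an exhaustive OM functional, then $\M_\U(\mu)$ is its set of minimisers.
\item $\M_\U$ satisfies the three axioms of \citet{KLS}.
That is, it returns the maximisers of a continuous Lebesgue density;
it returns the heaviest atoms if there are atoms;
and for a mixture of two separated translates of one measure it returns the modes of the heavier copy, or of both copies if the weights are equal.
\item Let $\mu_1,\dots,\mu_n$ have exhaustive OM functionals with compact sublevel sets, as non-degenerate Gaussian measures do.
Let $\mu=\sum_jw_j\mu_j$ be a mixture with positive weights, and let $L>0$ be a likelihood.
Then $\M_\U(\mu^L)\neq\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:abel}.
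So does (b):
the relevant ratios of ball masses converge to the ratio of densities, of atom masses, and of weights respectively, and within each translate the ranking is unchanged by \eqref{eq:reweight}.

For (c), normalise the OM functionals so that $I_j(m_j)=0$ for some $m_j$.
Put
\[
Z_r\coloneqq\sum_jw_jK_r^{\mu_j}(m_j),\qquad a_j\coloneqq\lim_\U w_jK_r^{\mu_j}(m_j)/Z_r ,
\]
so that $\sum_ja_j=1$.
By Lemma~\ref{lem:abel} and \eqref{eq:reweight}, for $x\in\supp(\mu)$,
\begin{equation}\label{eq:density}
\lim_\U\frac{K_r^{\mu^L}(x)}{Z_r}=\frac{L(x)}{\int L\,\rd\mu}\sum_ja_je^{-I_j(x)} .
\end{equation}
The right-hand side is upper semicontinuous, is not identically zero, and has compact superlevel sets at positive levels.
It therefore attains a positive maximum, and its maximisers form $\M_\U(\mu^L)$.
\end{proof}

\subsection{Total preorders on radial laws}

Both of our classification theorems reduce to the following algebraic statement.

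\begin{theorem}\label{thm:germs}
Let $\sqsubseteq$ be a total preorder on $\G$, or on $\G_{\mathrm{ac}}$, with strict part $\sqsubset$.
Suppose that, for all $f,f',g,g',h$ in that set,
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item if $f[r]\leq g[r]$ for all small $r$, then $f\sqsubseteq g$;
\item $f\sqsubseteq g$ if and only if $f\sqsubset cg$ for all $c>1$;
\item if $f\sqsubseteq g$ and $f'\sqsubseteq g'$, then $f+f'\sqsubseteq g+g'$;
\item $f\sqsubseteq g$ is equivalent to $f\cv h\sqsubseteq g\cv h$, and to $cf\sqsubseteq cg$ for any $c>0$.
\end{enumerate}
Then there is an ultrafilter $\U$ at zero such that $f\sqsubseteq g$ if and only if $\lim_\U\hat f/\hat g\leq1$.
\end{theorem}

\begin{proof}
\emph{Step 1: a sufficient condition for comparison.}
We have
\begin{equation}\label{eq:step1}
\limsup_{r\to0}\hat f(r)/\hat g(r)<1\implies f\sqsubseteq g .
\end{equation}
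For $p=\infty$ this follows from (G1).
For $p<\infty$, Lemma~\ref{lem:catalyst} and (G1) give $h\in\G_{\mathrm{ac}}$ with $f\cv h\sqsubseteq g\cv h$, and (G4) cancels $h$.

\emph{Step 2: ratios.}
Fix $W$, and let $f$ be bounded, as a measure, by a multiple of $W$.
Put $\chi_W(f)\coloneqq\inf\{c>0: f\sqsubseteq cW\}$, which is finite by (G1).
By (G2), $cW$ is strictly increasing in $c$.
Hence $\chi_W(f)$ is the unique number $a\geq0$ such that $f\sqsubseteq cW$ for all $c>a$ and $cW\sqsubseteq f$ for all $0<c<a$.
The map $\chi_W$ is monotone for $\sqsubseteq$ and positively homogeneous, and $\chi_W(W)=1$.
Adding these inequalities by (G3), or multiplying them by (G4), gives
\[
\chi_W(f+f')=\chi_W(f)+\chi_W(f'),\qquad
\chi_{W\cv W}(f\cv f')=\chi_W(f)\,\chi_W(f').
\]
If $\chi_W(f')=0$, then the lower bound in the first identity comes instead from $f\sqsubseteq f+f'$, and the lower bound in the second is trivial.

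\emph{Step 3: finitely many ratios are realised at a common radius.}
Let $f_1,\dots,f_n\leq W$ and $a_j\coloneqq\chi_W(f_j)\in[0,1]$.
We claim that
\begin{equation}\label{eq:squares}
\liminf_{r\to0}\sum_{j=1}^n\biggl(\frac{\hat f_j(r)}{\hat W(r)}-a_j\biggr)^2=0 .
\end{equation}
Consider
\[
u\coloneqq W\cv W+\sum_j\bigl(f_j\cv f_j+a_j^2\,W\cv W\bigr),\qquad
v\coloneqq W\cv W+\sum_j2a_j\,f_j\cv W .
\]
By Step 2, $\chi_{W\cv W}(u)=\chi_{W\cv W}(v)=1+2\sum_ja_j^2$.
On the other hand, $\hat u-\hat v=\sum_j(\hat f_j-a_j\hat W)^2$ and $\hat v\leq(2n+1)\hat W^2$.
If \eqref{eq:squares} failed, there would be $c>1$ with $\limsup c\hat v/\hat u<1$.
Then $cv\sqsubseteq u$ by \eqref{eq:step1}, and applying $\chi_{W\cv W}$ gives the contradiction $c\leq1$.

\emph{Step 4: the ultrafilter.}
For $f\sqsubseteq g$ and $\varepsilon>0$ let
\[
A(f,g,\varepsilon)\coloneqq\{r\in(0,\varepsilon):\hat f(r)\leq(1+\varepsilon)\hat g(r)\}.
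\]
These sets have the finite intersection property.
Indeed, given $f_j\sqsubseteq g_j$ for $j=1,\dots,n$, let $W\coloneqq(f_1+g_1)\cv\dots\cv(f_n+g_n)$, and let $f_j'$ be the same product with its $j$th factor replaced by $f_j$.
Then $f_j'\leq W$.
Also $2f_j'\sqsubseteq W$ by (G3) and (G4), so $\chi_W(f_j')\leq\frac12$.
Since $\hat f_j'/\hat W=\hat f_j/(\hat f_j+\hat g_j)$, Step 3 gives a null sequence of radii along which $\limsup\hat f_j/\hat g_j\leq1$ for all $j$ at once.

Let $\U$ be an ultrafilter containing all the sets $A(f,g,\varepsilon)$.
It is an ultrafilter at zero, and $f\sqsubseteq g$ implies $\lim_\U\hat f/\hat g\leq1$.
If $f\not\sqsubseteq g$, then (G2) and totality give $c>1$ with $cg\sqsubseteq f$, and so $\lim_\U\hat f/\hat g\geq c>1$.
\end{proof}

\subsection{Proof of the classification}

In the next three lemmas we fix a coherent ranking.
We first show that it depends only on the behaviour of radial laws near zero.

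\begin{lemma}[Uninformative data]\label{lem:uninformative}
If $x,x'\in\supp(\mu)$ and $L(x)=L(x')>0$, then $x\preceq^\mu x'$ if and only if $x\preceq^{\mu^L}x'$.
\end{lemma}

\begin{proof}
Suppose that $x\preceq^\mu x'$.
Whenever $0<L'(x)<L'(x')$, axiom (R2) for $\mu$ gives $x\prec x'$ under $\mu^{LL'}$.
Hence $x\preceq^{\mu^L}x'$, by (R2) for $\mu^L$.

Suppose that $x\not\preceq^\mu x'$.
By (R2) and totality, there is $L'$ with $0<L'(x)<L'(x')$ and $x'\preceq x$ under $\mu^{L'}$.
By the first part, $x'\preceq x$ under $\mu^{L'L}$.
Hence $x\not\preceq^{\mu^L}x'$, by (R2) for $\mu^L$.
\end{proof}

\begin{lemma}[Local dominance]\label{lem:localdom}
If $x,x'\in\supp(\mu)$ and $\mu(B_r(x))\leq\mu(B_r(x'))$ for all small $r$, then $x\preceq^\mu x'$.
\end{lemma}

\begin{proof}
Let the hypothesis hold for $r\leq\delta$, where $0<\delta\leq1$, and put $R\coloneqq d(x,x')+3$.
Let $\nu$ and $\nu'$ be the uniform distributions on $\{0,2R\}+[-1,1]$ and $\{0,2R,3R\}+[-1,1]$ respectively.
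On $X\times\R$ consider
\[
\lambda\coloneqq\mu\otimes\nu,\quad\lambda'\coloneqq\mu\otimes\nu',\qquad
z\coloneqq(x,0),\quad z'\coloneqq(x',2R),\quad z''\coloneqq(x',3R).
\]
With $\varphi(t)\coloneqq\max\{1-t/\delta,0\}$, let $L\coloneqq\varphi(d(\cdot,z))+\varphi(d(\cdot,z'))+C\varphi(d(\cdot,z''))$.
The measure $(\lambda')^L$ consists of three disjoint clusters, in the $\delta$-balls about $z$, $z'$, and $z''$.
Choose $C$ so that the third cluster has at least half of the mass.
Then $B_r(z)$ has no more mass than $B_r(z')$ for any $r>0$:
\begin{itemize}
\item If $r<R+1$, then $B_r(z)$ meets only the first cluster.
By \eqref{eq:local}, $\lambda'_z[t]\leq\lambda'_{z'}[t]$ for $t\leq\delta$.
Since $\varphi$ is non-increasing and vanishes beyond $\delta$, it follows that $\int_{[0,r]}\varphi\,\rd\lambda'_z\leq\int_{[0,r]}\varphi\,\rd\lambda'_{z'}$.
\item If $R+1\leq r<3R-1$, then $B_r(z')$ contains the third cluster and $B_r(z)$ misses it.
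\item If $r\geq3R-1$, then $B_r(z')$ contains all three clusters.
\end{itemize}
By (R1), $z\preceq z'$ under $(\lambda')^L$.
By Lemma~\ref{lem:uninformative} the same holds under $\lambda'$.
It then holds under $\lambda$, which is a posterior of $\lambda'$ for a likelihood equal to $1$ at $z$ and $z'$.
The reflection $t\mapsto2R-t$ shows that $z'$ and $(x',0)$ have the same radial law under $\lambda$, so they are equivalent by (R1).
Thus $(x,0)\preceq^\lambda(x',0)$, and (R4) completes the proof.
\end{proof}

We now work with $\G$ in case (i) of Definition~\ref{def:domain}, and with $\G_{\mathrm{ac}}$ in case (ii).
For $f_1,\dots,f_n$ in this set, restrict each $f_j$ to $[0,1]$, translate it by $3j$, add the results, and normalise.
This gives a probability measure $\tau(f_1,\dots,f_n)$ on $\R$ that belongs to the domain.
Near zero, its radial laws at the points $3j$ are the $f_j$, up to a common factor.
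Define
\begin{equation}\label{eq:germorder}
f\sqsubseteq g\iff3\preceq^{\tau(f,g)}6 .
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
If $\mu_x=cf$ and $\mu_{x'}=cg$ near zero for some $c>0$, then $x\preceq^\mu x'$ if and only if $f\sqsubseteq g$.
\end{lemma}

\begin{proof}
Under $\mu\otimes\tau(f,g)$, the radial laws at $(x,6)$ and $(x',3)$ agree near zero, both being the same multiple of $f\cv g$.
These points are therefore equivalent, by Lemma~\ref{lem:localdom}.
Using (R4) twice,
\[
x\preceq x'\iff(x,3)\preceq(x',3)\iff(x,3)\preceq(x,6)\iff3\preceq6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankings}]
The ranking \eqref{eq:ultra} satisfies (R1) by \eqref{eq:transform} and (R2) by \eqref{eq:reweight}.
It satisfies (R3) and (R4) because $K_r^\mu(x)$ is linear in $\mu$ and multiplicative over products.

Conversely, take a coherent ranking and define $\sqsubseteq$ by \eqref{eq:germorder}.
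Lemma~\ref{lem:transfer}, applied to $\tau(f,g,h)$, shows that $\sqsubseteq$ is a total preorder.
Property (G1) follows from Lemma~\ref{lem:localdom}.
Property (G3) follows from (R3), since $\tau(f+f',g+g')$ is a mixture of $\tau(f,g)$ and $\tau(f',g')$.
Property (G4) follows from $\tau(cf,cg)=\tau(f,g)$, and from (R4) and Lemma~\ref{lem:transfer} applied to $\tau(f,g)\otimes\tau(h)$.

For (G2), suppose first that $f\sqsubseteq g$ and $c>1$.
Axiom (R2), with a likelihood equal to $1$ near $3$ and to $c$ near $6$, gives $f\sqsubset cg$.
Suppose next that $f\not\sqsubseteq g$.
By (R2) there is $L$ with $0<L(3)<L(6)$ such that $6\preceq3$ under $\tau(f,g)^L$.
Choose $a$ and $c>1$ with $L(3)<a<ac<L(6)$.
Near zero, and up to a common factor, the radial laws of $\tau(f,g)^L$ at $3$ and $6$ are at most $af$ and at least $acg$ respectively.
Lemma~\ref{lem:transfer} and (G1) give $acg\sqsubseteq af$, so $f\sqsubset cg$ fails.

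Theorem~\ref{thm:germs} now provides $\U$, and Lemma~\ref{lem:transfer} with $f=\mu_x$ and $g=\mu_{x'}$ gives \eqref{eq:ultra}.
\end{proof}

\subsection{The role of balls}

Letting $\U$ vary in Theorem~\ref{thm:rankings} gives an axiomatic description of the established notions.

\begin{corollary}
Let $p=\infty$.
Then $x\preceq_0x'$ if and only if $x\preceq^\mu x'$ in every coherent ranking.
The weak modes are exactly the points that are greatest in every coherent ranking.
\end{corollary}

For finite $p$, and in particular in Euclidean spaces, balls give the wrong comparisons.

\begin{example}[No ultrafilter limit of ball masses is coherent for $p<\infty$]
Given $\U$, choose $\phi$ with $\lim_\U\sin(\log r+\phi)=1$.
Define $f,g\in\G_{\mathrm{ac}}$, supported on $[0,1]$, by
\[
f[t]\coloneqq t\bigl(1+\tfrac12\sin(\log t+\phi)\bigr),\qquad g[t]\coloneqq ct .
\]
By \eqref{eq:transform},
\[
\limsup_{r\to0}\frac{\hat f(r)}{\hat g(r)}=\frac{1+\kappa/2}{c},
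\qquad\text{where }\kappa\coloneqq\frac{\lvert\Gamma(1+(1+i)/p)\rvert}{\Gamma(1+1/p)}<1 .
\]
Take $1+\kappa/2<c<3/2$ and consider $\tau(f,g)$, which has a bounded density on $\R$.
Every coherent ranking has $3\prec6$, whereas ball masses along $\U$ give $6\prec3$.
By Lemma~\ref{lem:catalyst}, the verdict of the balls is reversed by adjoining one independent real parameter.
\end{example}

\section{Coherent mode maps}\label{sec:modes}

One might object that only the top of a preorder matters for MAP estimation.
We now show that axioms on the modes alone lead to the same classification.
Following \citet{KLS}, we consider a \emph{mode map} $\M$, which assigns a set $\M(\mu)\subseteq\supp(\mu)$ to every metric probability space.
We require it to commute with isometric embeddings.

\begin{definition}[Coherent mode map]
A mode map is \emph{coherent} if it satisfies the following.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
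\item \emph{Extension.} Every strong mode of $\mu$ lies in $\M(\mu)$.
\item \emph{Dominance.} If $x\in\M(\mu)$ and $\mu(B_r(x))\leq\mu(B_r(x'))$ for all small $r$, then $x'\in\M(\mu)$.
\item \emph{Mixtures.} $\M(\mu)\cap\M(\nu)\subseteq\M(t\mu+(1-t)\nu)$ for $t\in(0,1)$.
\item \emph{Independence.} $\M(\mu\otimes\nu)=\M(\mu)\times\M(\nu)$.
\end{enumerate}
In the remaining axioms, $\mu$ and $\nu$ have supports a positive distance apart, $t\in(0,1)$, and $\sigma_t\coloneqq t\mu+(1-t)\nu$.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em,start=5]
\item \emph{Conditioning.} $\M(\sigma_t)\cap\supp(\mu)$ is either empty or equal to $\M(\mu)$.
\item \emph{Weights.} If $\M(\mu)$ and $\M(\nu)$ are non-empty, then $\M(\mu)\subseteq\M(\sigma_t)$ if and only if $\M(\sigma_s)=\M(\mu)$ for all $s\in(t,1)$.
\item \emph{Union.} If $\M(\mu)$ and $\M(\nu)$ are non-empty, then so is $\M(\sigma_t)$.
\end{enumerate}
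\end{definition}

For $p=\infty$, weak modes satisfy (M1)--(M6).
The one new demand is (M7), which forbids the behaviour found in \citet[Example~5.7]{LS}.

\begin{theorem}[Classification of coherent mode maps]\label{thm:modes}
Let $p\in[1,\infty]$.
Each $\M_\U$ is a coherent mode map.
Conversely, for every coherent mode map $\M$ there is an ultrafilter $\U$ at zero such that $\M(\mu)=\M_\U(\mu)$ whenever $\M(\mu)\neq\varnothing$.
\end{theorem}

\begin{proof}
For $\M_\U$, axioms (M1) and (M2) follow from Lemma~\ref{lem:abel}.
Axioms (M3) and (M4) follow from \eqref{eq:reweight} and the linearity and multiplicativity of kernel masses.
By \eqref{eq:reweight}, the total preorder $\preceq_\U^{\sigma_t}$ restricts to $\preceq_\U^\mu$ and $\preceq_\U^\nu$ on the two supports, which gives (M5) and (M7).
For (M6), let $\ell\coloneqq\lim_\U K_r^\mu(x)/K_r^\nu(y)$, where $x\in\M_\U(\mu)$ and $y\in\M_\U(\nu)$.
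Both statements in (M6) are equivalent to $t\ell\geq1-t$.

Now let $\M$ be coherent.
We apply it to finite non-zero measures by normalising them.

\emph{Step 1: a total preorder.}
A \emph{peak} is a triple $P=(X,\mu,x)$ with $\mu$ finite and $x\in\M(\mu)$, and its \emph{law} is $\mu_x$.
By Lemma~\ref{lem:realise} and (M1), every $f\in\G$ agrees near zero with the law of a peak.
Given peaks $P_i=(X_i,\mu_i,x_i)$, let $P_1\oplus\dots\oplus P_n$ be the measure $\sum_i\mu_i$ on the disjoint union of the $X_i$, where
\[
d(y,y')\coloneqq d(y,x_i)+1+d(x_j,y')\qquad\text{for } y\in X_i,\ y'\in X_j,\ i\neq j .
\]
Say that $P_i$ \emph{wins} if $x_i$ is a mode of the sum.
By (M7) and induction the sum has a mode, so by (M5) some peak wins.
Also by (M5), if a subfamily contains a winner, then the winners of its own sum are exactly the original winners that it contains.

Write $P\leq Q$ if $Q$ wins in $P\oplus Q$.
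This relation is total.
If $P\leq Q\leq R$, then in $P\oplus Q\oplus R$ a win for $P$ implies one for $Q$, and a win for $Q$ implies one for $R$.
So $R$ wins, and hence $P\leq R$.
By (M2), $P\leq Q$ whenever their laws satisfy $f[r]\leq g[r]$ for all small $r$.
Therefore $\leq$ depends only on the laws near zero, and it induces a total preorder $\sqsubseteq$ on $\G$ that satisfies (G1).
Axiom (M6) is precisely (G2), and invariance under common scalar factors is built in.

\emph{Step 2: the modes are the greatest elements.}
Let $x^\star\in\M(\mu)$ and $x\in\supp(\mu)$.
Let $P\coloneqq(X,\mu,x^\star)$, and let $Q$ be a peak whose law agrees with $\mu_x$ near zero.
By (M2), $x$ is a mode of $P\oplus Q$ exactly when $Q$ wins.
By (M5), it is a mode exactly when $x\in\M(\mu)$ and $P$ wins.
Hence
\[
\mu_{x^\star}\sqsubseteq\mu_x\iff\bigl(x\in\M(\mu)\text{ and }\mu_x\sqsubseteq\mu_{x^\star}\bigr).
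\]
By totality it follows that $\mu_x\sqsubseteq\mu_{x^\star}$ for every $x$, and then that $x\in\M(\mu)$ exactly when $\mu_{x^\star}\sqsubseteq\mu_x$.
So $\M(\mu)$, when non-empty, consists of the points whose radial laws are $\sqsubseteq$-greatest among those of $\mu$.

\emph{Step 3: sums and products.}
Let $f\sqsubseteq g$ and $f'\sqsubseteq g'$.
By Lemma~\ref{lem:realise}, $f$, $f'$, $g$, $g'$, $f+f'$, and $g+g'$ can be realised as peaks on one space, with one base point, and with measures that depend additively on the law.
On two copies of that space, (M3) gives $f+f'\sqsubseteq g+g'$.
This is (G3).

Let $P$, $Q$, $H$ be peaks with laws $f$, $g$, $h$ and base points $x_P$, $x_Q$, $x_H$.
Consider the product of $P\oplus Q$ with $H$.
If $f\sqsubseteq g$, then $(x_Q,x_H)$ is a mode by (M4), so $f\cv h\sqsubseteq g\cv h$ by Step 2.
If $g\sqsubset f$, then $(x_P,x_H)$ is a mode and $(x_Q,x_H)$ is not, so $g\cv h\sqsubset f\cv h$.
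This is (G4).

Theorem~\ref{thm:germs} and Step 2 now give the result.
\end{proof}

\section{Incomparability and non-measurability}\label{sec:nonmeasurable}

\subsection{A zero--one law}

Let $\pi$ be a probability measure on a standard Borel space $S$, and let $w\colon S\to\R$ be measurable and not almost surely constant.
Put $\mathbb{P}\coloneqq\pi^{\otimes\N}$, and let $\Omega\subseteq S^\N$ be a Borel set of full measure.
Suppose that we are given a measurable $\Phi\colon\Omega\to\R$ and measures $f_\omega\in\G$, with $\omega\mapsto f_\omega[r]$ measurable for each $r$.
Suppose also that, whenever $\omega,\omega'\in\Omega$ differ in only finitely many coordinates,
\begin{equation}\label{eq:cocycle}
\lim_{r\to0}\frac{f_{\omega'}[r]}{f_\omega[r]}=e^{\Delta(\omega,\omega')+\Phi(\omega)-\Phi(\omega')},
\qquad
\Delta(\omega,\omega')\coloneqq\sum_k\bigl(w(\omega_k')-w(\omega_k)\bigr).
\end{equation}
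Measurability of sets always refers to completed measures.
The first lemma is a resampling argument of a kind familiar from non-singular ergodic theory.

\begin{lemma}\label{lem:exchange}
Let $A,A'\subseteq\Omega$ have positive measure and let $C>0$.
Then there are $\omega\in A$ and $\omega'\in A'$, differing in finitely many coordinates, for which the limit in \eqref{eq:cocycle} exceeds $C$.
\end{lemma}

\begin{proof}
After shrinking $A$ and $A'$, we may assume that they are Borel and that $\Phi$ is bounded on them.
It then suffices to make $\Delta(\omega,\omega')$ arbitrarily large.
By martingale convergence, there are $n\in\N$ and $a,a'\in S^n$ such that the sections $\{\eta:(a,\eta)\in A\}$ and $\{\eta:(a',\eta)\in A'\}$ both have measure greater than $9/10$.
Their intersection $E$ has measure greater than $4/5$.

Draw $\eta$ from $\mathbb{P}$, and obtain $\eta'$ by resampling its first $m$ coordinates independently.
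Both lie in $E$ with probability greater than $3/5$.
The variable $\Delta(\eta,\eta')$ is a sum of $m$ independent copies of a symmetric, non-degenerate variable.
By the Kolmogorov--Rogozin inequality, the probability that it lies in a given bounded interval tends to $0$ as $m\to\infty$.
So it exceeds any given number with probability tending to $1/2$.
For large $m$ the two events intersect, and we take $\omega=(a,\eta)$ and $\omega'=(a',\eta')$.
\end{proof}

\begin{proposition}\label{prop:zeroone}
\begin{enumerate}[label=(\alph*)]
\item Let $C\geq1$.
Let $\preceq$ be a $\mathbb{P}\otimes\mathbb{P}$-measurable preorder on $\Omega$ such that $\omega\prec\omega'$ whenever $\lim_{r\to0}f_{\omega'}[r]/f_\omega[r]$ exists and exceeds $C$.
Then almost every pair is incomparable.
\item For almost every pair, $f_{\omega'}[r]/f_\omega[r]$ has lower limit $0$ and upper limit $\infty$ as $r\to0$.
\end{enumerate}
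\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:exchange}, applied to a set and its complement, every measurable upward-closed set has measure $0$ or $1$.
The same then holds for downward-closed sets.
By Fubini's theorem, the indicator of $\{\omega\preceq\omega'\}$ agrees almost everywhere with a function of $\omega$ alone, and also with a function of $\omega'$ alone.
It is therefore almost everywhere constant.
If the constant were $1$, then almost all pairs would be equivalent, and some equivalence class would have full measure.
By Lemma~\ref{lem:exchange} that class would contain points with $\omega\prec\omega'$, which is absurd.

(b) Let $R(\omega,\omega')\coloneqq\limsup_{r\to0}f_{\omega'}[r]/f_\omega[r]$.
This is measurable because, by right-continuity, rational radii suffice.
Part (a) applies to the preorder defined by $\omega\preceq\omega'\iff R(\omega',\omega)\leq1$, so $R>1$ almost everywhere.
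For fixed $\omega$ and $c$, the set $\{\omega':R(\omega,\omega')>c\}$ is upward closed, and so has measure $0$ or $1$.
Thus $R(\omega,\cdot)$ is almost everywhere equal to a constant $c(\omega)$, and $c(\omega)>1$ for almost every $\omega$.
Lemma~\ref{lem:exchange}, applied to the set on which this constant is attained, shows that $c(\omega)\geq2c(\omega)$.
Hence $R=\infty$ almost everywhere.
Exchanging $\omega$ and $\omega'$ gives the lower limit.
\end{proof}

\subsection{Bayesian posteriors}

A \emph{series prior} on a Banach space $X$ is the law $\mu_0$ of an almost surely convergent series $m+\sum_{k\in\N}\omega_ke_k$.
Here the $\omega_k$ are independent, with a common continuous and strictly positive density $q$ on $\R$, and there are $e_k^*\in X^*$ with $e_j^*(e_k)=\delta_{jk}$.
Besov and Cauchy priors on sequence spaces have this form.
So does every Gaussian measure with infinite-dimensional support:
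apply \citet[Theorem~3.5.1]{Bogachev} with an orthonormal basis that consists of continuous functionals.

\begin{theorem}[Incomparability is typical]\label{thm:posterior}
Let $\mu_0$ be a series prior, and let $\mu\propto e^{-\Phi}\mu_0$ be a probability measure with $\Phi\colon X\to\R$ continuous.
\begin{enumerate}[label=(\alph*)]
\item For $\mu\otimes\mu$-almost every $(x,x')$,
\[
\liminf_{r\to0}\frac{\mu(B_r(x'))}{\mu(B_r(x))}=0,\qquad
\limsup_{r\to0}\frac{\mu(B_r(x'))}{\mu(B_r(x))}=\infty .
\]
In particular, an infinite sequence of independent samples from $\mu$ is almost surely a $\preceq_0$-antichain that is dense in $\supp(\mu)$.
\item Let $C\geq1$.
Let $\preceq$ be any $\mu\otimes\mu$-measurable preorder on $\supp(\mu)$ such that $x\prec x'$ whenever the ratio in (a) converges to a limit greater than $C$.
Then almost every pair is $\preceq$-incomparable.
In particular, $\preceq$ is not total.
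\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of sequences $\omega$ for which the series converges to a point $x(\omega)\in\supp(\mu)$.
Put $f_\omega\coloneqq\mu_{x(\omega)}$ and $w\coloneqq\log q$.
For $h=\sum_{k\leq n}h_ke_k$, a change of variables in the first $n$ coordinates gives
\[
\mu(B_r(x+h))=\int_{B_r(x)}e^{\Phi(y)-\Phi(y+h)}\prod_{k\leq n}\frac{q(e_k^*(y-m)+h_k)}{q(e_k^*(y-m))}\,\mu(\rd y).
\]
The integrand is continuous, so \eqref{eq:cocycle} holds with $\Phi(x(\omega))$ in place of $\Phi(\omega)$.
Since $\mu$ and $\mu_0$ have the same null sets, Proposition~\ref{prop:zeroone} gives both claims.
\end{proof}

Thus dense antichains, first constructed in \citet[Theorem~5.11]{LS}, are produced simply by sampling from a standard posterior.
The samples are not maximal elements, and the theorem does not conflict with the existence of MAP estimators \citep{Lambley}.
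The next subsection brings the same phenomenon to the top of the order.

\subsection{Modes of Gaussian mixtures}

For $\theta\in\{1,2\}^\N$, let $\gamma_\theta\coloneqq\bigotimes_kN(0,\theta_k^2/k^2)$ on $\ell^2$, and let $f_\theta\in\G_{\mathrm{ac}}$ be its radial law at the origin.
Let $\mathbb{P}$ be the fair coin-tossing measure on $\{1,2\}^\N$.
If $\theta$ and $\theta'$ differ in finitely many coordinates, then $\rd\gamma_{\theta'}/\rd\gamma_\theta$ is continuous and equals $\prod_k\theta_k/\theta_k'$ at the origin.
So \eqref{eq:cocycle} holds with $w=-\log$ and $\Phi=0$.

All the $\gamma_\theta$ have the same Cameron--Martin space as a set, and it does not contain $e\coloneqq(1/k)_{k\in\N}$.
Let $\mu_{\theta,\theta'}$ be the average of $\gamma_\theta$ centred at $-e$ and $\gamma_{\theta'}$ centred at $e$.

\begin{theorem}[No explicit coherent definition]\label{thm:nogo}
\begin{enumerate}[label=(\alph*)]
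\item For almost every $(\theta,\theta')$, the mixture $\mu_{\theta,\theta'}$ has no weak mode, and hence no strong mode.
\item For every $p$ and $\U$, the set $\M_\U(\mu_{\theta,\theta'})$ is a non-empty subset of $\{-e,e\}$, but the set of $(\theta,\theta')$ for which it contains $e$ is not $\mathbb{P}\otimes\mathbb{P}$-measurable.
\item Using only dependent choice, one obtains a non-measurable subset of $\{1,2\}^\N\times\{1,2\}^\N$ from any coherent ranking on any domain.
The same is true of any mode map that satisfies \textup{(M1)}, \textup{(M2)}, and \textup{(M5)--(M7)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sqsubseteq$ be any total preorder on $\G_{\mathrm{ac}}$ that satisfies (G1) and (G2).
If $\lim f_{\theta'}[r]/f_\theta[r]>c>1$, then $f_\theta\sqsubset cf_\theta\sqsubseteq f_{\theta'}$.
By Proposition~\ref{prop:zeroone}(a), the total preorder
\begin{equation}\label{eq:nonmeas}
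\{(\theta,\theta'):f_\theta\sqsubseteq f_{\theta'}\}
\end{equation}
is therefore not measurable.

Such a preorder $\sqsubseteq$ was built from a coherent ranking in \eqref{eq:germorder}.
One was also built from a mode map in Step 1 of the proof of Theorem~\ref{thm:modes}, which used only the axioms listed in (c).
Neither construction, nor the verification of (G1) and (G2), nor the proof of Proposition~\ref{prop:zeroone}, needs more than dependent choice.
This proves (c).

For $\mu_{\theta,\theta'}$, the right-hand side of \eqref{eq:density} is
\[
a\,e^{-I_\theta(x+e)}+(1-a)\,e^{-I_{\theta'}(x-e)},\qquad a\coloneqq\lim_\U\frac{\hat f_\theta}{\hat f_\theta+\hat f_{\theta'}},
\]
where $I_\theta(x)=\frac12\sum_kk^2x_k^2/\theta_k^2$.
Since $2e$ is not a Cameron--Martin vector, at most one term is non-zero at any $x$.
So the set of modes is $\{-e\}$, $\{-e,e\}$, or $\{e\}$ according as $a>\frac12$, $a=\frac12$, or $a<\frac12$.
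The set in (b) is thus \eqref{eq:nonmeas} for the preorder given by $\lim_\U\hat f/\hat g\leq1$, which satisfies (G1) and (G2).
This proves (b).

Finally, take $p=\infty$.
By Proposition~\ref{prop:zeroone}(b), for almost every $(\theta,\theta')$ one ultrafilter gives $a=1$ and another gives $a=0$.
A weak mode would be a mode for both, by Proposition~\ref{prop:useful}(a), and this is impossible.
\end{proof}

\citet{Solovay} showed that, if an inaccessible cardinal is consistent, then so is ZF with dependent choice and the statement that every set of reals is Lebesgue measurable.
In his model there is no coherent ranking, even on the absolutely continuous measures on Euclidean spaces, and there is no coherent mode map.

\section{Closing remarks}\label{sec:closing}

Total preorders with useful modes exist on all complete separable metric probability spaces, and the coherent ones are given by a single formula.
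Once the product metric is fixed, the only freedom is an ultrafilter of radii.
That choice has no effect on the modes of a measure with an exhaustive OM functional.
It does affect the modes of a mixture of two Gaussian measures, and it cannot be made measurably.
An explicit definition of mode must therefore either leave some separated mixtures of unimodal measures without a mode, as weak modes do, or give up one of the axioms (M1), (M2), (M5), and (M6).

These conclusions have limits.
The question of \citet{LS} is informal, and our axioms are one way of making it precise.
A total preorder need not have a greatest element:
the density $2x$ on $[0,1]$ has none in any coherent ranking.
Theorem~\ref{thm:modes} also allows a mode map to be empty for some measures that do have $\U$-modes.
Finally, the dominance axioms compare balls with fixed centres, and so exclude the generalised modes of \citet{CHKP}.
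It would be interesting to have a corresponding classification with moving centres.

\appendix
\section{Technical supporting results}\label{sec:technical}

\subsection{From ball masses to kernel masses}

\begin{lemma}\label{lem:abel}
Let $f$ be a finite measure on $[0,\infty)$ and let $g\in\G$.
Then, as $r\to0$,
\[
\liminf\frac{f[r]}{g[r]}\leq\liminf\frac{\hat f(r)}{\hat g(r)}\leq\limsup\frac{\hat f(r)}{\hat g(r)}\leq\limsup\frac{f[r]}{g[r]} .
\]
\end{lemma}

\begin{proof}
We may assume that $p<\infty$.
Fix $\delta>0$.
In the second integral in \eqref{eq:transform}, for $f$ or for $g$, the range $ru^{1/p}>\delta$ contributes $O(e^{-(\delta/r)^p})$.
This is negligible compared with $\hat g(r)\geq g[\delta/2]\,e^{-(\delta/2r)^p}$.
On the remaining range, the ratio of the integrands lies between the infimum and the supremum of $f[t]/g[t]$ over $0<t\leq\delta$.
Now let $\delta\to0$.
\end{proof}

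\subsection{From kernel masses to ball masses}

The converse of Lemma~\ref{lem:abel} is false, but it holds after multiplication by a suitable third measure.
We build this measure from the Chernoff bound for a convolution power of $g$.

\begin{lemma}[Local catalysis]\label{lem:catalyst}
Let $p<\infty$, and let $f,g\in\G$ satisfy $\limsup_{r\to0}\hat f(r)/\hat g(r)<1$.
Then there is $h\in\G_{\mathrm{ac}}$ such that $(f\cv h)[r]\leq(g\cv h)[r]$ for all small $r$.
\end{lemma}

\begin{proof}
Push all measures forward under $t\mapsto t^p$.
Then $\cv$ becomes ordinary convolution $*$, and $\hat f(r)$ becomes the Laplace transform at $\beta=r^{-p}$.
Convolve both $f$ and $g$ with the uniform distribution on $[0,1]$;
including this factor in the final $h$ makes $h$ absolutely continuous.
After scaling, we may assume that $g$ is a non-atomic probability measure.
Let $F$ and $G$ be the Laplace transforms of $f$ and $g$.
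Choose an integer $k\geq3$ and $\beta_0>0$ such that
\begin{equation}\label{eq:margin}
F(\beta)\leq(1-2/k)\,G(\beta)\qquad\text{for all }\beta\geq\beta_0 .
\end{equation}
Put $N\coloneqq k^3$ and
\[
H(v)\coloneqq\inf_{b\geq0}G(b)^Ne^{bv},\qquad v\in\R .
\]
The function $H$ is non-decreasing, upper semicontinuous, at most $1$, and zero for $v<0$.
For $v>0$, Chernoff's bound gives $H(v)\geq g^{*N}[v]>0$.
So $H$ is the distribution function of some $h\in\G$.
For all $t,\beta>0$,
\begin{equation}\label{eq:upper}
(f*h)[t]=\int H(t-s)\,f(\rd s)\leq G(\beta)^Ne^{\beta t}F(\beta).
\end{equation}
We show that the corresponding bound for $g$ is almost sharp for a suitable $\beta$.

Let $S$ have the tilted law $e^{-\beta s}g(\rd s)/G(\beta)$, with mean $m(\beta)$.
The function $m$ is positive and continuous, and it tends to $0$ as $\beta\to\infty$ because $0\in\supp(g)$.
Hence every small $t>0$ can be written as $t=(N+1)m(\beta)$ with $\beta\geq\beta_0$.
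Fix such $t$ and $\beta$, and put
\[
Z\coloneqq S-m(\beta),\qquad a\coloneqq\mathbb{E}\lvert Z\rvert>0,\qquad\Lambda(\vartheta)\coloneqq\log\mathbb{E}\,e^{\vartheta Z}.
\]
For $\vartheta\leq\beta$ we have $G(\beta-\vartheta)=G(\beta)e^{\Lambda(\vartheta)+\vartheta m(\beta)}$.
Substituting $b=\beta-\vartheta$ in the definition of $H$ gives
\begin{equation}\label{eq:exact}
(g*h)[t]=G(\beta)^{N+1}e^{\beta t}\;\mathbb{E}\exp\Bigl(\inf_{\vartheta\leq\beta}\bigl(N\Lambda(\vartheta)+\vartheta Z\bigr)\Bigr).
\end{equation}

Next we bound $\Lambda$ from below, uniformly in the law of $Z$.
The function $\psi(u)\coloneqq e^{-u}-1+u$ is convex, and $e^y\geq1+y+\psi(\lvert y\rvert)$ for all real $y$.
Since $\mathbb{E}Z=0$, Jensen's inequality gives $\Lambda(\vartheta)\geq\log(1+\psi(\lvert\vartheta\rvert a))$.
For $0\leq u\leq1$ we have $\psi(u)\geq u^2/3$ and $\log(1+u^2/3)\geq u^2/4$.
As $\Lambda$ is convex and $\Lambda(0)=0$, it follows that
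\[
\Lambda(\vartheta)\geq\tfrac14\min\{\vartheta^2a^2,\lvert\vartheta\rvert a\}\qquad\text{for all }\vartheta\in\R .
\]
Consequently, if $\lvert z\rvert\leq Na/4$, then $N\Lambda(\vartheta)+\vartheta z\geq-z^2/(Na^2)$ for every $\vartheta$.

By Markov's inequality, $\lvert Z\rvert\leq ka\leq Na/4$ with probability at least $1-1/k$.
On this event the infimum in \eqref{eq:exact} is at least $-1/k$.
The expectation in \eqref{eq:exact} is therefore at least $(1-1/k)e^{-1/k}\geq1-2/k$.
Combining this with \eqref{eq:margin} and \eqref{eq:upper} gives $(f*h)[t]\leq(g*h)[t]$.
\end{proof}

\subsection{Strong modes with a prescribed radial law}

\begin{lemma}\label{lem:realise}
For every finite set $\mathcal{F}\subset\G$ there are a compact metric space $X$, a point $o\in X$, and finite measures $\mu^f$ on $X$, $f\in\mathcal{F}$, that depend linearly on $f$ and have the following properties:
the radial law of $\mu^f$ at $o$ is the restriction of $f$ to $[0,1]$, and $o$ is a strong mode of $\mu^f$.
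\end{lemma}

\begin{proof}
Let $N_k$ be the least integer with $N_k\geq k\,f[1]/f[1/(k+1)]$ for all $f\in\mathcal{F}$.
Let $Y_n\coloneqq\prod_{k\geq n}\{1,\dots,N_k\}$, with its uniform probability measure $\eta_n$.
Two sequences in $Y_n$ that first differ at index $k$ are at distance $1/k$.
Let $X$ be the disjoint union of a point $o$ and the sets $X_n\coloneqq[\frac1{n+1},\frac1n]\times Y_n$, $n\geq1$.
Put $d(o,(s,y))\coloneqq s$ and
\[
d\bigl((s,y),(s',y')\bigr)\coloneqq
\begin{cases}
\max\{\lvert s-s'\rvert,d(y,y')\}&\text{if both points lie in the same }X_n,\\
s+s'&\text{otherwise.}
\end{cases}
\]
Within $X_n$ the distance lies between $\lvert s-s'\rvert$ and $s+s'$, because $1/n\leq2/(n+1)$.
Hence $d$ is a metric, and $X$ is compact.
Define
\[
\mu^f\coloneqq f(\{0\})\,\delta_o+\sum_nf|_{(1/(n+1),\,1/n]}\otimes\eta_n ,
\]
which has the required radial law at $o$.

Let $\frac1{k+1}\leq r<\frac1k$ and $x\in X_n$.
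The part of $B_r(x)$ outside $X_n$ is contained in $B_r(o)$.
If $k<n$, then so is all of $X_n$.
If $k\geq n$, then the points of $B_r(x)\cap X_n$ share their $k$th coordinate with $x$, and so have total mass at most $f[1]/N_k\leq f[r]/k$.
In both cases $\mu^f(B_r(x))\leq(1+1/k)\,\mu^f(B_r(o))$.
Since $k\to\infty$ as $r\to0$, the point $o$ is a strong mode.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aubrun and Nechita(2009)]{AN}
G.~Aubrun and I.~Nechita.
Stochastic domination for iterated convolutions and catalytic majorization.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45(3):611--625, 2009.

\bibitem[Ayanbayev et~al.(2022)]{AKLS}
B.~Ayanbayev, I.~Klebanov, H.~C. Lie, and T.~J. Sullivan.
$\Gamma$-convergence of Onsager--Machlup functionals: I. With applications to maximum a posteriori estimation in Bayesian inverse problems.
\emph{Inverse Probl.}, 38(2):025005, 2022.

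\bibitem[Bassett and Deride(2019)]{BD}
R.~Bassett and J.~Deride.
Maximum a posteriori estimators as a limit of Bayes estimators.
\emph{Math. Program.}, 174:129--144, 2019.

\bibitem[Bogachev(1998)]{Bogachev}
V.~I. Bogachev.
\emph{Gaussian Measures}.
American Mathematical Society, Providence, RI, 1998.

\bibitem[Brand(2018)]{Brand}
M.~Brand.
Risk-averse estimation, an axiomatic approach to inference, and Wallace--Freeman without MML, 2018.
arXiv:1806.10736.

\bibitem[Clason et~al.(2019)]{CHKP}
C.~Clason, T.~Helin, R.~Kretschmann, and P.~Piiroinen.
Generalized modes in Bayesian inverse problems.
\emph{SIAM/ASA J. Uncertain. Quantif.}, 7(2):652--684, 2019.

\bibitem[Dashti et~al.(2013)]{DLSV}
M.~Dashti, K.~J.~H. Law, A.~M. Stuart, and J.~Voss.
MAP estimators and their consistency in Bayesian nonparametric inverse problems.
\emph{Inverse Probl.}, 29(9):095017, 2013.

\bibitem[Delaigle and Hall(2010)]{DH}
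A.~Delaigle and P.~Hall.
Defining probability density for a distribution of random functions.
\emph{Ann. Statist.}, 38(2):1171--1193, 2010.

\bibitem[Dereich and Lifshits(2005)]{DL}
S.~Dereich and M.~A. Lifshits.
Probabilities of randomly centered small balls and quantization in Banach spaces.
\emph{Ann. Probab.}, 33(4):1397--1421, 2005.

\bibitem[Fritz(2020)]{Fritz}
T.~Fritz.
Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups, 2020.
arXiv:2004.13655.

\bibitem[Helin and Burger(2015)]{HB}
T.~Helin and M.~Burger.
Maximum a posteriori probability estimates in infinite-dimensional Bayesian inverse problems.
\emph{Inverse Probl.}, 31(8):085009, 2015.

\bibitem[Hwang(1985)]{Hwang}
J.~T. Hwang.
Universal domination and stochastic domination: estimation simultaneously under a broad class of loss functions.
\emph{Ann. Statist.}, 13(1):295--314, 1985.

\bibitem[Kirman and Sondermann(1972)]{KS}
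A.~P. Kirman and D.~Sondermann.
Arrow's theorem, many agents, and invisible dictators.
\emph{J. Econom. Theory}, 5(2):267--277, 1972.

\bibitem[Klebanov et~al.(2025)]{KLS}
I.~Klebanov, H.~Lambley, and T.~J. Sullivan.
Classification of small-ball modes and maximum a posteriori estimators in metric spaces, 2025.
arXiv:2306.16278.

\bibitem[Lambley(2023)]{Lambley}
H.~Lambley.
Strong maximum a posteriori estimation in Banach spaces with Gaussian priors.
\emph{Inverse Probl.}, 39(12):125010, 2023.

\bibitem[Lambley and Sullivan(2023)]{LS}
H.~Lambley and T.~J. Sullivan.
An order-theoretic perspective on modes and maximum a posteriori estimation in Bayesian inverse problems.
\emph{SIAM/ASA J. Uncertain. Quantif.}, 11(4):1195--1224, 2023.
arXiv:2209.11517.

\bibitem[Mu et~al.(2024)]{MPST}
X.~Mu, L.~Pomatto, P.~Strack, and O.~Tamuz.
Monotone additive statistics.
\emph{Econometrica}, 92(4):995--1031, 2024.

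\bibitem[Solovay(1970)]{Solovay}
R.~M. Solovay.
A model of set-theory in which every set of reals is Lebesgue measurable.
\emph{Ann. of Math. (2)}, 92:1--56, 1970.

\bibitem[Strassen(1988)]{Strassen}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.}, 384:102--152, 1988.

\bibitem[Young(1975)]{Young}
H.~P. Young.
Social choice scoring functions.
\emph{SIAM J. Appl. Math.}, 28(4):824--838, 1975.

\bibitem[Zame(2007)]{Zame}
W.~R. Zame.
Can intergenerational equity be operationalized?
\emph{Theor. Econ.}, 2(2):187--202, 2007.

\end{thebibliography}

\end{document}
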